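\documentclass[10pt,a4paper,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gr}[3]{\mathcal{G}_{#1}(#2,#3)}
\newcommand{\code}{\mathcal{C}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{Nonexistence of Half-Dimensional Binary Sidon Spaces\\ and Limits on Cyclic Subspace Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Sidon space of dimension $k\ge3$ in $\F_{q^n}$ requires $n\ge 2k$. Roth, Raviv, and Tamo attained $n=2k$ over every field except $\F_2$. We prove that this exception is genuine: $\F_{2^{2k}}$ contains a $k$-dimensional Sidon space if and only if $k\le3$. This decides the conjecture of Trautmann \emph{et al.} on cyclic subspace codes in the case $n=2k$, for all $q$ and $k$, and it gives infinitely many counterexamples over the binary field.

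We also show that the obstruction has a counterpart over every field. For each $q$ there is $\delta>0$ such that, for large $k$ and $2k\le n\le(2+\delta)k$, cyclic codes of minimum distance $2k-2$ have fewer full orbits than the sphere-packing bound permits, and are smaller than the Koetter--Kschischang codes. For $n=2k$ we obtain the exact size of the largest such code when $q=2$ and $k\ge4$, and when $q=3$ and $k$ is large.
\end{abstract}

\begin{IEEEkeywords}
Sidon spaces, cyclic subspace codes, network coding, lacunary polynomials, sum--product phenomenon.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Write $\Gr{q}{n}{k}$ for the set of $k$-dimensional $\F_q$-subspaces of the field $\F_{q^n}$. The following notion arose in the work of Bachoc, Serra, and Z\'emor on products of subspaces.

\begin{definition}[\cite{BSZ}]
A subspace $V\in\Gr{q}{n}{k}$ is a \emph{Sidon space} if $ab=cd$, for nonzero $a,b,c,d\in V$, forces $\{a\F_q,b\F_q\}=\{c\F_q,d\F_q\}$.
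\end{definition}

Sidon spaces are the building blocks of a class of codes for random network coding~\cite{KK,EV}. A subspace code is a subset of $\Gr{q}{n}{k}$, with the distance $2k-2\dim(U\cap V)$. It is \emph{cyclic} if it is a union of orbits $\orb(V)=\{\alpha V:\alpha\in\F_{q^n}^*\}$. An orbit is \emph{full} if its size is $(q^n-1)/(q-1)$. The orbit of $V$ is full and has minimum distance $2k-2$ exactly when $V$ is a Sidon space~\cite{BSZ,RRT}. For $k\ge 3$ this requires $n\ge2k$~\cite{BSZ}, and it was conjectured that nothing more is needed. We quote the conjecture in the form given in~\cite{RRT}.

\begin{conjecture}[\cite{TMBR}]\label{conj}
If $q$ is a prime power and $n\ge2k$, then $\Gr{q}{n}{k}$ contains a cyclic code of size $(q^n-1)/(q-1)$ and minimum distance $2k-2$.
\end{conjecture}

Roth, Raviv, and Tamo~\cite{RRT} constructed Sidon spaces in $\Gr{q}{2k}{k}$ for all $q\ge3$, and so proved the conjecture for even $n$ over these fields. Their construction needs an element of $\F_{q^k}$ that is not a $(q-1)$st power, and there is none when $q=2$. A computer search had shown that the conjecture fails for $(q,n,k)=(2,8,4)$~\cite{GLMT}. We know of no earlier result on the binary case $n=2k$ for any $k\ge5$. Our main result settles it.

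\begin{theorem}\label{thm:binary}
The set $\Gr{2}{2k}{k}$ contains a Sidon space if and only if $k\le3$.
\end{theorem}

A second question in~\cite{RRT} is how many orbits can be combined in one code. For $n\ge 2k$ with $n-2k\le k-4$, the sphere-packing bound allows
\begin{equation}\label{eq:tau0}
\tau_0\triangleq(q-1)\,q^{n-2k}
\end{equation}
full orbits. A code with this many would have $q^{n-2k}(q^n-1)$ codewords, essentially the size $q^{2(n-k)}$ of the non-cyclic Koetter--Kschischang code~\cite{KK}. For $n=2k$, the codes of~\cite{RRT} have $\lfloor(q-1)/2\rfloor$ orbits. For $n=rk$ and infinitely many $r$, Castello and Santonastaso~\cite{CS} constructed cyclic codes that asymptotically attain the Johnson type bound. We show that the value $\tau_0$ is never reached when $n$ is close to $2k$.

\begin{theorem}\label{thm:orbits}
For every prime power $q$ there exist $\delta>0$ and $k_0$ with the following property. If $k\ge k_0$ and $2k\le n\le(2+\delta)k$, then a cyclic code in $\Gr{q}{n}{k}$ of minimum distance at least $2k-2$ has at most $\tau_0-1$ full orbits.
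\end{theorem}

For $q=2$ and $n=2k$ we have $\tau_0=1$, so Theorem~\ref{thm:binary} is the exact form of one case of Theorem~\ref{thm:orbits}. Both proofs study the set of field elements that are not quotients of two elements of one codeword. If there are $\tau_0$ orbits, this set has only about $q^{n/2}$ elements. It is constrained additively, because its complement is a union of subspaces, and it is also closed under inversion. We show that these two properties are incompatible.

For Theorem~\ref{thm:binary} we use power sums and a logarithmic derivative, in the tradition of R\'edei's work on lacunary polynomials~\cite{Redei}. That proof is elementary. For Theorem~\ref{thm:orbits} we start from the well-known divisibility of the set of holes of a partial spread~\cite{HKK}, and then use tools from additive combinatorics.

Our results have a definite scope. They do not decide Conjecture~\ref{conj} for $n>2k$, and they do not determine the largest number of orbits when $n=2k$ and $q\ge4$. We make no attempt to compute $\delta$ or $k_0$.

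Section~\ref{sec:prelim} introduces the uncovered set. Sections~\ref{sec:binary} and~\ref{sec:orbits} prove Theorems~\ref{thm:binary} and~\ref{thm:orbits}. Section~\ref{sec:app} derives the consequences for codes. The cases $k\le3$, and a lemma on inversion, are treated in the appendices.

\section{Preliminaries}\label{sec:prelim}

From now on $k\ge3$, and $K\triangleq(q^k-1)/(q-1)$. A code has minimum distance at least $2k-2$ if and only if distinct codewords meet in dimension at most one. We use the following form of the equivalence mentioned above.

\begin{lemma}[\cite{BSZ,RRT}]\label{lem:sidon}
A subspace $V$ is a Sidon space if and only if $\dim(V\cap\alpha V)\le1$ for all $\alpha\in\F_{q^n}\setminus\F_q$.
\end{lemma}

Apart from Sidon spaces, only one kind of codeword can occur.

\begin{lemma}\label{lem:short}
Let $\code\subseteq\Gr{q}{n}{k}$ be a cyclic code of minimum distance at least $2k-2$. Every $V\in\code$ is either a Sidon space or a shift $\beta\F_{q^k}$ of a subfield.
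\end{lemma}

\begin{proof}
Suppose that $V$ is not a Sidon space. Then $\dim(V\cap\alpha V)\ge2$ for some $\alpha\notin\F_q$, and the minimum distance forces $\alpha V=V$. So the field $E=\{\gamma:\gamma V\subseteq V\}$ is larger than $\F_q$. For nonzero $\beta,y\in V$, the space $V\cap(y/\beta)V$ contains $yE$. Hence $(y/\beta)V=V$, that is, $y\in\beta E$. Thus $V=\beta E$.
\end{proof}

\begin{definition}
Let $V_1,\ldots,V_\tau$ represent distinct full orbits of a cyclic code of minimum distance at least $2k-2$. Their \emph{uncovered set} is
\[
N\triangleq\F_{q^n}\setminus\{a/b \,:\, a,b\in V_i,\ b\ne0,\ 1\le i\le\tau\}.
\]
\end{definition}

\begin{lemma}\label{lem:N}
The complement of $N$ is the union of the $\tau K$ subspaces $b^{-1}V_i$, and any two of these meet exactly in $\F_q$. Consequently
\[
|N|=q^n-q-\tau K(q^k-q).
\]
Moreover, $N$ is invariant under $\alpha\mapsto\alpha+1$ and $\alpha\mapsto1/\alpha$.
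\end{lemma}

\begin{proof}
Since the orbits are full and distinct, the subspaces $b^{-1}V_i$, with $b$ running over the nonzero elements of $V_i$ up to scalars, are $\tau K$ distinct codewords. All of them contain $1$, so any two meet in $\F_q$. This gives the count and the invariance under $\alpha\mapsto\alpha+1$. The nonzero quotients $a/b$ are closed under inversion, and hence so is $N$.
\end{proof}

Taking $n=2k+c$ and $\tau=\tau_0$ gives
\begin{equation}\label{eq:size}
|N|=(q+1)q^{k+c}-q^{c+1}-q .
\end{equation}
For $c\le k-4$ this is less than $K(q^k-q)$, so no further orbit fits. This is the sphere-packing bound~\eqref{eq:tau0}.

\section{Binary Sidon Spaces}\label{sec:binary}

Sidon spaces in $\Gr{2}{2k}{k}$ for $k\le3$ are given in Appendix~\ref{app:small}. In this section we assume that $k\ge4$ and that $V\in\Gr{2}{2k}{k}$ is a Sidon space, and we derive a contradiction.

Put $Q=2^k$, so that the ambient field is $\F_{Q^2}$. Let $N$ be the uncovered set of $V$. By~\eqref{eq:size},
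\[
|N|=3Q-4 .
\]
Let $\wt(j)$ be the number of ones in the binary expansion of $j$, and let $p_j\triangleq\sum_{\alpha\in N}\alpha^j$. Note that $p_0=0$, because $|N|$ is even.

\begin{lemma}\label{lem:power}
If $0\le j\le Q^2-2$ and $\wt(j)\ne k$, then $p_j=0$.
\end{lemma}

\begin{proof}
Let $j\ge1$, and put $s_j=\sum_{v\in V}v^j$. The map $v\mapsto v^j$ is a product of $\wt(j)$ maps that are linear over $\F_2$. It is therefore a polynomial of degree at most $\wt(j)$ in the $k$ coordinates of $v$. Such a polynomial sums to zero over $\F_2^k$ when its degree is less than $k$. So $s_j=0$ if $\wt(j)<k$.

By Lemma~\ref{lem:N}, each element of $\F_{Q^2}^*\setminus N$ other than $1$ is a quotient $a/b$ of nonzero elements of $V$ in exactly one way. The element $1$ is such a quotient in $Q-1$ ways, which is an odd number. Since the $j$th powers of all elements of $\F_{Q^2}^*$ sum to zero,
\[
p_j=\sum_{\alpha\in\F_{Q^2}^*\setminus N}\alpha^j=\sum_{a,b\in V\setminus\{0\}}(a/b)^j=s_j\,s_{Q^2-1-j}.
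\]
As $\wt(Q^2-1-j)=2k-\wt(j)$, one of the two factors vanishes unless $\wt(j)=k$.
\end{proof}

We now encode the power sums in a rational function. Let
\[
D(x)\triangleq\prod_{\alpha\in N}(x+\alpha),\qquad
\Phi(x)\triangleq\frac{D'(x)}{D(x)}=\sum_{\alpha\in N}\frac1{x+\alpha}.
\]
Its expansion at infinity, as a Laurent series in $1/x$, is
\begin{equation}\label{eq:Phi}
\Phi(x)=\sum_{j\ge0}p_j\,x^{-j-1}.
\end{equation}
In expansions at infinity, $O(x^{-m})$ denotes a series in which every exponent is at most $-m$. Since $D$ has simple roots, $\Phi\neq0$, and we may put $u\triangleq1/\Phi$.

The next lemma shows that the zeros forced by Lemma~\ref{lem:power} and by symmetry are all the zeros that $\Phi$ has.

\begin{lemma}\label{lem:poles}
We have $p_{Q-1}\ne0$, and the only finite poles of $u$ are $0$ and $1$. Moreover,
\begin{equation}\label{eq:sym}
u(x+1)=u(x),\qquad x^2u(1/x)=u(x),\qquad u'(x)=1.
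\end{equation}
\end{lemma}

\begin{proof}
The invariance of $N$ under translation by $1$ gives $\Phi(x+1)=\Phi(x)$. Its invariance under inversion gives
\[
\Phi(1/x)=\sum_{\beta\in N}\frac{x\beta}{x+\beta}=\sum_{\beta\in N}\Bigl(x+\frac{x^2}{x+\beta}\Bigr)=x^2\Phi(x),
\]
because $|N|$ is even. These are the first two identities in~\eqref{eq:sym}. The third follows from $u=D/D'$, since $D''=0$ in characteristic two.

The smallest integer of weight $k$ is $Q-1$. By Lemma~\ref{lem:power} and~\eqref{eq:Phi}, $\Phi=O(x^{-Q})$, and so
\[
\deg D'\le(3Q-4)-Q=2Q-4.
\]
From $\Phi(x)=x^{-2}\Phi(1/x)$ we see that $\Phi$ vanishes to order at least $Q-2$ at $0$. By translation it does so at $1$ as well. Hence $(x^2+x)^{Q-2}$ divides $D'$. Comparing degrees,
\[
D'(x)=p_{Q-1}\,(x^2+x)^{Q-2},
\]
and $p_{Q-1}\ne 0$ because $D'\neq0$.
\end{proof}

The gaps in the sequence $(p_j)$ now determine $u$ up to two parameters.

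\begin{lemma}\label{lem:shape}
There are $a,b\in\F_{Q^2}$ with $a\ne0$ such that, writing $e=1+a+b$ and $z=x^{Q/2}$,
\begin{equation}\label{eq:shape}
u(x)=az^2+bz+ex^2+x+1+a\,\frac{z^2+x^2}{z^4+z^2}+b\,\frac{z+x^2}{z^2+z}.
\end{equation}
\end{lemma}

\begin{proof}
The integers of weight $k$ that are smaller than $5Q/2-1$ are $Q-1$ and the numbers $2Q-1-2^i$ for $0\le i<k$. Hence, for some constants $c_i$,
\[
\Phi=p_{Q-1}\,x^{-Q}\bigl(1+\varepsilon+O(x^{-3Q/2})\bigr),\qquad
\varepsilon=\sum_{i=0}^{k-1}c_i\,x^{2^i-Q}=O(x^{-Q/2}).
\]
Taking reciprocals,
\[
u=p_{Q-1}^{-1}\,x^{Q}\bigl(1+\varepsilon+\varepsilon^2+O(x^{-3Q/2})\bigr).
\]
Here $x^Q\varepsilon^2=\sum_ic_i^2x^{2^{i+1}-Q}=c_{k-1}^2+O(x^{-Q/2})$. So
\begin{equation}\label{eq:infty}
u=A(x)+O(x^{-Q/2}),\qquad A(x)=a_*+\sum_{i=0}^ka_i\,x^{2^i},
\end{equation}
for some constants $a_*,a_0,\ldots,a_k$ with $a_k\ne0$.

By $u(x)=x^2u(1/x)$, the Laurent expansion of $u$ at $0$ begins
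\begin{equation}\label{eq:zero}
u=\sum_{i=2}^ka_i\,x^{2-2^i}+a_1+\cdots,
\end{equation}
where the dots stand for positive powers of $x$. The expansion at $1$ is obtained by replacing $x$ with $x+1$. There are no other finite poles, so the partial fraction decomposition of $u$ is
\begin{equation}\label{eq:pf}
u=A(x)+\sum_{i=2}^ka_i\bigl(x^{2-2^i}+(x+1)^{2-2^i}\bigr).
\end{equation}
For $r=2^i\ge4$ we have
\begin{equation}\label{eq:r}
x^{2-r}+(x+1)^{2-r}=\frac{x^r+x^2}{x^{2r}+x^r}=x^{-r}+O(x^{-r-1}).
\end{equation}
If $i\ge2$ is the least index with $a_i\ne0$, then $u-A$ has leading term $a_ix^{-2^i}$ at infinity. By~\eqref{eq:infty}, $2^i\ge Q/2$. Thus $a_i=0$ for $2\le i\le k-2$.

Put $a=a_k$ and $b=a_{k-1}$. Differentiating~\eqref{eq:pf} and using $u'=1$ gives $a_0=1$. The identity $u(x+1)=u(x)$ gives $a_0+a_1+\cdots+a_k=0$, so $a_1=e$. Comparing the constant terms at $0$ in~\eqref{eq:zero} and~\eqref{eq:pf} gives $a_1=a_*+a+b$, so $a_*=1$. Substituting these values and~\eqref{eq:r} into~\eqref{eq:pf} yields~\eqref{eq:shape}.
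\end{proof}

A few more vanishing power sums rule out every choice of $a$ and $b$.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Write~\eqref{eq:shape} as $u=u_0(z)+x+x^2u_2(z)$, where
\[
u_0=az^2+bz+1+\frac{a}{z^2+1}+\frac b{z+1}=\frac{az^4+bz^3+(a+1)z^2+e}{z^2+1},
\]
and $u_2=e+a/(z^4+z^2)+b/(z^2+z)$ is a power series in $1/z$. At infinity,
\[
\Phi=\frac1u=\sum_{r\ge0}\frac{(x+x^2u_2)^r}{u_0^{\,r+1}}.
\]
A term with $r\ge1$ is a sum of monomials $x^lz^{-m}$ with $1\le l\le2r$ and $m\ge2r+2\ge l+2$. Such a monomial is a power of $z$ only if $Q/2$ divides $l$. In that case $l\ge Q/2\ge8$, and the monomial equals $z^{-m'}$ with
\[
m'=m-\frac{2l}{Q}\ge l+2-\frac l8\ge9 .
\]
It follows from~\eqref{eq:Phi} that, for $1\le m\le8$, the coefficient of $z^{-m}$ in $1/u_0$ is $p_{mQ/2-1}$. These indices are below $Q^2-1$, and
\[
\wt(mQ/2-1)=\wt(m-1)+k-1 .
\]
By Lemma~\ref{lem:power}, the coefficient vanishes unless $m-1\in\{1,2,4\}$. With $v=1/z$, this says that
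\[
\frac{z}{u_0}=\frac{v+v^3}{a+bv+(a+1)v^2+ev^4}=h_1v+h_2v^2+h_4v^4\pmod{v^8}
\]
for some $h_1,h_2,h_4$. Clear the denominator and compare the coefficients of $v,v^2,\ldots,v^6$:
\begin{align*}
ah_1&=1, & ah_2+bh_1&=0, & bh_2+(a+1)h_1&=1,\\
ah_4+(a+1)h_2&=0, & bh_4+eh_1&=0, & (a+1)h_4+eh_2&=0.
\end{align*}
The first row gives $h_1=1/a$, $h_2=b/a^2$, and $b^2=a$. In particular $b\ne0$. The fourth equation gives $h_4=(a+1)b/a^3$. The last two equations then become
\[
ae=a+1\qquad\text{and}\qquad ae=(a+1)^2 .
\]
So $a^2=a$, whence $a=1$ and $e=0$. But $a=1$ implies $b=1$, and then $e=1+a+b=1$. This contradiction proves the theorem.
\end{proof}

\begin{remark}
Neither of the two structures on $N$ gives a contradiction by itself. The discrete logarithms of the nonzero elements of $V$ would form a Sidon set of size $Q-1$ in $\Z_{Q^2-1}$, and that group has a Sidon set of size $Q$~\cite{Bose}. The spaces $b^{-1}V/\F_2$ would form a partial spread of $Q-1$ subspaces of dimension $k-1$ in $\F_2^{2k-1}$, and such partial spreads of size $Q+1$ exist (see~\cite{HKK}). \qed
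\end{remark}

\section{Codes with Many Orbits}\label{sec:orbits}

Fix $q$, and let $n=2k+c$ with $0\le c\le\delta k$. Put $s=q^k$ and $\kappa=q^{c+1}$. We write $X\lesssim Y$, or $Y\gtrsim X$, if $X\le\kappa^CY$ for a constant $C$ that depends only on $q$. We write $X\approx Y$ if both $X\lesssim Y$ and $Y\lesssim X$. Since $\kappa\ge2$, this notation absorbs constant factors.

Only finitely many constants $C$ occur below. By taking $\delta$ small and $k$ large, we may therefore assume that $s$ exceeds every power of $\kappa$ that arises. A set is \emph{large} if it has $\gtrsim s$ elements.

Let $E(B)$ be the number of solutions of $b_1+b_2=b_3+b_4$ with $b_1,b_2,b_3,b_4\in B$. We use the following consequence of two known theorems.

\begin{theorem}[\cite{TV,GGMT}]\label{thm:pfr}
For every prime $p$ there is a constant $C$ with the following property. If $B\subseteq\F_p^m$ and $E(B)\ge|B|^3/M$, where $M\ge2$, then some additive subgroup $H$ satisfies $|H|\le p|B|$ and $|B\cap H|\ge M^{-C}|B|$.
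\end{theorem}

Indeed, the Balog--Szemer\'edi--Gowers theorem~\cite{TV} gives $A\subseteq B$ with $|A|\ge M^{-O(1)}|B|$ and $|A+A|\le M^{O(1)}|A|$. The polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners, and Tao~\cite{GGMT} covers $A$ by $M^{O(1)}$ cosets of a subgroup of size at most $|A|$. One takes for $H$ the span of the coset containing the most elements of $A$.

Suppose that a cyclic code of minimum distance at least $2k-2$ has $\tau_0$ or more full orbits. Let $N$ be the uncovered set of exactly $\tau_0$ of them. By~\eqref{eq:size}, $|N|\approx s$. We first show that every large part of $N$ has additive structure.

\begin{lemma}\label{lem:additive}
Every large set $B\subseteq N$ has a large subset that lies in an additive subgroup of size $\lesssim s$.
\end{lemma}

\begin{proof}
Since $\tau_0K=q^{k+c}-q^c$, Lemma~\ref{lem:N} gives
\[
g\triangleq\ind_N+(q^c+1)\ind_{\F_q}=\ind_{\F_{q^n}}-\sum_{i,b}\ind_{b^{-1}V_i}+q^{k+c}\,\ind_{\F_q},
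\]
where the sum is over the $\tau_0K$ subspaces of that lemma. For an additive character $\chi$, let $\hat g(\chi)=\sum_xg(x)\chi(x)$. The transform of the indicator of a subspace $W$ takes only the values $0$ and $|W|$. Hence every value of $\hat g$ is an integer multiple of $s$.

By Parseval's identity, $\sum_\chi|\hat g(\chi)|^2=q^n\sum_xg(x)^2\lesssim q^ns$. So the support $S$ of $\hat g$ has size $|S|\lesssim q^n/s$. We also have $\sum_\chi|\hat\ind_B(\chi)|^4=q^nE(B)$, and $g=1$ on $B$. H\"older's inequality now gives
\[
|B|=q^{-n}\sum_{\chi\in S}\hat\ind_B(\chi)\,\overline{\hat g(\chi)}
\lesssim q^{-n}\,(q^ns)^{1/2}\,(q^n/s)^{1/4}\,\bigl(q^nE(B)\bigr)^{1/4}=\bigl(sE(B)\bigr)^{1/4}.
\]
Thus $E(B)\gtrsim s^3\gtrsim|B|^3$, and Theorem~\ref{thm:pfr} applies.
\end{proof}

The next lemma says that inversion destroys additive structure unless a subfield is present. Its proof is in Appendix~\ref{app:inversion}.

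\begin{lemma}\label{lem:inversion}
Let $B\subseteq\F_{q^n}^*$ be large. Suppose that $B\subseteq H$ and $B^{-1}\subseteq H'$, where $H$ and $H'$ are additive subgroups of size $\lesssim s$. Then there are a subfield $F$ of $\F_{q^n}$ with $|F|\approx s$ and an element $y\ne0$ such that $B\cap yF$ is large.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
Let $B\subseteq N$ be large. Apply Lemma~\ref{lem:additive} to $B$, and then to the inverse of the resulting subset, which also lies in $N$. This produces a large subset of $B$ to which Lemma~\ref{lem:inversion} applies.

A subfield of size $\approx s$ must have size $q^{n/2}$. Indeed, the whole field has at least $s^2$ elements, and the other subfields have at most $q^{n/3}\le s^{(2+\delta)/3}$. Taking $B=N$, we conclude that $\F_{q^n}$ has a subfield $F$ of size $q^{n/2}$. This subfield is unique, so every large subset of $N$ has a large intersection with some $yF$.

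By~\eqref{eq:size}, $|N|-|F|\ge q^{k+c+1}-q^{c+1}-q\ge s$. So $N\setminus F$ is large, and it has a large subset $B_1$ contained in some $yF$. The set $B_1+1$ is a large subset of $N$, so it has at least two elements in some $y'F$. Thus there are distinct $x_1,x_2\in B_1$ with $x_1+1,\,x_2+1\in y'F$.

The nonzero element $x_1-x_2$ lies in both $yF$ and $y'F$, so $yF=y'F$. This set contains $x_1$ and $x_1+1$, and therefore contains $1$. Hence $yF=F$, which contradicts $B_1\cap F=\emptyset$.
\end{proof}

\section{Applications to Cyclic Subspace Codes}\label{sec:app}

We first return to the conjecture.

\begin{corollary}
For $n=2k$ and $k\ge3$, Conjecture~\ref{conj} holds if $q\ge3$ or $k=3$, and fails in every other case.
\end{corollary}

\begin{proof}
The case $q\ge3$ is proved in~\cite{RRT}, and the case $q=2$, $k=3$ follows from Appendix~\ref{app:small}. Let $q=2$ and $k\ge4$. By Lemma~\ref{lem:short} and Theorem~\ref{thm:binary}, the only nonempty cyclic code of minimum distance at least $2k-2$ is $\orb(\F_{2^k})$. It has $2^k+1<2^{2k}-1$ codewords.
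\end{proof}

Let $C_q(n,k)$ be the largest size of a cyclic code in $\Gr{q}{n}{k}$ with minimum distance at least $2k-2$.

\begin{corollary}
\mbox{}
\begin{itemize}
\item[(i)] $C_2(2k,k)=2^k+1$ for all $k\ge4$.
\item[(ii)] $C_3(2k,k)=(3^{2k}-1)/2+3^k+1$ for all sufficiently large $k$.
\item[(iii)] For every $q$, all sufficiently large $k$, and $2k\le n\le(2+\delta)k$,
\[
C_q(n,k)\le\Bigl(q^{n-2k}-\frac1{q-1}\Bigr)(q^n-1)+\frac{q^n-1}{q^k-1}<q^{2(n-k)}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
Part~(i) was shown in the preceding proof. By Lemma~\ref{lem:short}, a cyclic code consists of full orbits and possibly $\orb(\F_{q^k})$, which has $(q^n-1)/(q^k-1)$ elements. Theorem~\ref{thm:orbits} then gives~(iii), and with it the upper bound in~(ii).

For the lower bound in~(ii), take the Sidon space $V=\{w+w^3\gamma:w\in\F_{3^k}\}$ of~\cite{RRT}, where $\gamma$ is a suitable element outside $\F_{3^k}$. Suppose that $v\in V$ is nonzero and that $\lambda v\in V$ for some $\lambda\in\F_{3^k}$. Comparing the coefficients of $1$ and $\gamma$ gives $\lambda^3=\lambda$. So $V$ meets every shift of $\F_{3^k}$ in dimension at most one. Therefore $\orb(V)\cup\orb(\F_{3^k})$ is a code of the required size and distance.
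\end{proof}

By~(i), the cyclic structure is very costly over $\F_2$ when $n=2k$: it reduces the size of the best code from at least $2^{2k}$ to $2^k+1$. By~(ii), the ternary codes of~\cite{RRT} are optimal for large $k$ once the subfield orbit is adjoined. In particular, the factor $1/2$ that separates them from the sphere-packing bound cannot be improved.

\appendices

\section{Binary Sidon spaces of dimension at most three}\label{app:small}

A subspace is a Sidon space whenever the $\binom{k+1}2$ pairwise products of a basis are linearly independent~\cite{RRT}. This is immediate for $k=1$. For $k=2$, take the span of $1$ and $\gamma$, where $\gamma\in\F_{16}\setminus\F_4$.

For $k=3$, let $\gamma\in\F_{64}$ be a root of the irreducible polynomial $x^6+x^5+1$, and take the span of $1,\gamma,\gamma^3$. The pairwise products are $1,\gamma,\gamma^2,\gamma^3,\gamma^4$, and $\gamma^6=\gamma^5+1$. These are linearly independent over $\F_2$.

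\section{Proof of Lemma~\ref{lem:inversion}}\label{app:inversion}

Note that $|B|\approx|H|\approx|H'|\approx s$. The first step counts M\"obius transformations with many incidences, an idea used in~\cite{Bourgain}. The second is the standard quotient-set argument of sum--product theory~\cite{BKT,TV}.

\smallskip
\emph{Step 1: many multipliers nearly preserve $H$ and $H'$.}
For $w=(\alpha,\beta,\gamma,\eta)\in H\times H'\times H\times H'$, let
\[
M_w=\begin{pmatrix}1&0\\ \eta&1\end{pmatrix}\begin{pmatrix}1&\gamma\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \beta&1\end{pmatrix}\begin{pmatrix}1&\alpha\\0&1\end{pmatrix},
\]
acting as a M\"obius transformation. The upper triangular factors add an element of $H$ to $x$, and the lower triangular factors add an element of $H'$ to $1/x$. Each factor can therefore be chosen to send any given point of $B$ to any other. So each sequence $(x_0,\ldots,x_4)\in B^5$ determines a tuple $w$ whose four factors move $x_0$ through $x_1,x_2,x_3$ to $x_4$. The pair $(w,x_0)$ determines the sequence. Hence there are at least $|B|^5$ pairs $(w,x_0)$ with $x_0\in B$ and $M_w(x_0)\in B$.

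Call $w$ \emph{rich} if $M_w$ maps at least $|B|^5/(2|H|^2|H'|^2)\gtrsim s$ points of $B$ into $B$. There are at least $|B|^4/2$ rich tuples. A M\"obius transformation is determined by its values at three points, and it comes from at most two matrices of determinant one. So the rich tuples give only $\lesssim|B|^6/s^3\lesssim s^3$ distinct matrices.

Discard the $\lesssim s^3$ tuples with $\beta\gamma\in\{0,-1\}$. Among the remaining rich tuples, $\gtrsim s^4$ share their matrix with $\gtrsim s$ others. Now
\[
M_w=\begin{pmatrix}1+\beta\gamma&(1+\beta\gamma)\alpha+\gamma\\ (1+\beta\gamma)\eta+\beta&*\end{pmatrix}.
\]
Thus $M_w$ determines $\beta\gamma$, and $M_w$ together with $(\beta,\gamma)$ determines $w$. Each pair $(\beta,\gamma)$ occurs in $\lesssim s^2$ tuples. So there are $\gtrsim s^2$ pairs $(\beta,\gamma)\in H'\times H$ whose product is nonzero and is shared by $\gtrsim s$ such pairs. In other words, $\beta\gamma=\beta_1\gamma_1\ne0$ has $\gtrsim s^3$ solutions.

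For $\xi\ne0$, let $r(\xi)$ and $r'(\xi)$ be the numbers of nonzero elements in $H\cap\xi H$ and in $H'\cap\xi H'$. Writing $\xi=\gamma/\gamma_1=\beta_1/\beta$, we have shown that
\[
\sum_\xi r(\xi)r'(\xi)\gtrsim s^3 .
\]
On the other hand, $r,r'\lesssim s$, while $\sum_\xi r(\xi)\le|H|^2$ and $\sum_\xi r'(\xi)\le|H'|^2$. It follows that there are $\gtrsim s$ elements $\xi$ with both $r(\xi)\gtrsim s$ and $r'(\xi)\gtrsim s$.

\smallskip
\emph{Step 2: these multipliers lie in a small subfield.}
Let $\iota(\xi)$ be the larger of two indices: that of $\{h\in H:\xi h\in H\}$ in $H$, and that of the corresponding subgroup of $H'$. Directly from the definition,
\[
\iota(\xi\pm\xi')\le\iota(\xi)\iota(\xi'),\qquad
\iota(\xi\xi')\le\iota(\xi)\iota(\xi'),\qquad
\iota(1/\xi)=\iota(\xi)\quad(\xi\ne0).
\]
Put $X_J=\{\xi:\iota(\xi)\le J\}$. The bound $\sum_\xi r(\xi)\le|H|^2$ shows that $|X_J|\lesssim s$ whenever $J\lesssim1$. By Step~1, we can fix $J\lesssim1$ so that $X=X_J$ is large. Let
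\[
F\triangleq\Bigl\{\frac{\xi_1-\xi_2}{\xi_3-\xi_4}\,:\,\xi_1,\xi_2,\xi_3,\xi_4\in X,\ \xi_3\ne\xi_4\Bigr\}\subseteq X_{J^4}.
\]
If $\xi\in X_{J^8}$, then $X+\xi X\subseteq X_{J^{10}}$, and this set has fewer than $|X|^2$ elements. So two of the sums in $X+\xi X$ coincide, which means that $\xi\in F$. Hence $X_{J^8}\subseteq F$. Sums and products of elements of $F$ lie in $X_{J^8}$, so $F$ is a subfield. It contains $X$ and is contained in $X_{J^4}$, so $|F|\approx s$.

\smallskip
\emph{Step 3: a large part of $B$ lies on a line through zero.}
Every nonzero $\xi\in F$ has $r(\xi)\gtrsim s$. Summing over $\xi$, there are $\gtrsim s^2$ pairs of nonzero elements of $H$ whose ratio is in $F$. Hence $H\cap yF$ is large for some $y\ne0$. It is then a subgroup of index $\lesssim1$ in $H$, so $H$ is covered by $\lesssim1$ affine $F$-lines. The same holds for $H'$. Consequently there are affine $F$-lines $\ell$ and $\ell'$, and a large set $B'\subseteq B\cap\ell$, with $(B')^{-1}\subseteq\ell'$.

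Call the image of $F\cup\{\infty\}$ under a M\"obius transformation a \emph{circle}. Three distinct points lie on exactly one circle. The inverse of $\ell\cup\{\infty\}$ and the set $\ell'\cup\{\infty\}$ are circles, and they share the points of $(B')^{-1}$. So they are equal. The first therefore contains $\infty$, which means that $0\in\ell$. Thus $\ell=yF$ for some $y\ne0$, and $B\cap yF\supseteq B'$ is large. \qed

\end{document}
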